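\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}

\title[Unirationality of 3-fold conic bundles]{A short proof of Mella's unirationality theorem for 3-fold conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
A variety is unirational when its function field embeds in a purely transcendental extension of the ground field. For a conic bundle, by a criterion of Enriques, this comes down to finding a rational multisection. Mella \cite{Me} showed that one exists on 3-fold conic bundles whose discriminant is small in the following sense, see Definition~\ref{def:cb} for the terminology.

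\begin{thm}\label{thm:main}
Over an algebraically closed field $k$ of characteristic zero, let $\pi:T\to W$ be a 3-fold standard conic bundle outside codimension 2, with discriminant curve $\Delta$. If $W$ carries a base point free pencil $\Lambda$ of rational curves such that $\Lambda\cdot\Delta\leq 7$, then $T$ is unirational.
\end{thm}

The purpose of this note is to give a short and elementary proof. The statement in \cite[Theorem 1.1]{Me} also assumes a very ample system $\M$ with $\M\cdot\Lambda=1$, which will not be needed.

There are two earlier proofs. The one in \cite{Me} applies the Graber--Harris--Starr theorem \cite{GHS} to a family of rational curves, obtained by de Jonqui\`eres and Cremona transformations from a pencil of plane curves of degree 11. The other, which is the closest to ours, is due to Koll\'ar and Mella. They prove that over any field of characteristic $\neq 2$ a conic bundle over $\P^1$ with a rational point and $\delta\leq 7$ singular fibers is unirational \cite[Corollary 8]{KM}. Over $k(t)$ this gives Theorem~\ref{thm:main}. Their search for rational points can be skipped over this field, but the division into cases remains. The case $\delta\leq 5$ rests on work of Segre, Iskovskikh and Manin, and $\delta=6$ is treated on its own. For $\delta=7$ the minimal models fall into three types. One is handled by the fixed curve of the anticanonical system, one by the Bertini involution, and one by the doubling map of an elliptic pencil, together with a study of the fibers on which doubling fails.

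Here a single formula gives the multisection in all cases. We view $T$ as a surface over $k(t)$. Unless there is a section, a change of variables brings this surface to the form
$$z^2=F(x,u),\qquad \deg_xF\leq 4,\quad \deg_uF\leq 2.$$
The conic over $x=0$ is rational by Tsen's theorem. Starting from a point of this conic, Fermat's method for making a quartic a square produces a second point of the surface. Its $x$-coordinate, as a function on the conic, has a zero of order exactly two. So it is not constant, and the second point traces a rational multisection. No minimal models, del Pezzo surfaces or torsion points appear, and no earlier unirationality theorem is used.

Several ingredients are borrowed. Fibering $T$ by $\Lambda$ and improving the model by elementary transformations are ideas of \cite{Me}. The equation $z^2=F(x,u)$ appears in \cite{KM} for weak del Pezzo conic bundles of degree one, and so does the idea of moving a rational conic along the genus one curves $u=\mathrm{const}$. For Fermat's method see \cite[Part II, Chapter IX]{Eu} and \cite[Chapter XXII]{Di}. What we add is the direct reduction of every $\delta\leq 7$ to this equation, and the count of orders of vanishing which shows that the method has no exceptions. We use that conics over $k(t)$ have points, so we do not recover the result of \cite{KM} over arbitrary fields.

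Section~\ref{sec:not} recalls how a conic bundle is described by a symmetric matrix. Section~\ref{sec:red} derives the quartic equation and Section~\ref{sec:fermat} solves it. The theorem is deduced in Section~\ref{sec:proof}.

\section{Notation and conventions}\label{sec:not}
Throughout, $k$ is algebraically closed of characteristic zero and $\K=k(t)$. Roots of polynomials and singular fibers are counted over $\overline{\K}$.

Tsen's theorem \cite[Theorem 6.2.8]{GS} says that a form of degree $d$ over $\K$ in more than $d$ variables has a nontrivial zero. In particular \emph{every smooth conic over $\K$ is isomorphic to $\P^1_\K$}.

\begin{definition}\label{def:cb}
As in \cite{Me}, a \emph{standard conic bundle} is a flat projective morphism $\pi:Z\to W$ of smooth varieties such that $-K_Z$ is $\pi$-ample and the geometric generic fiber is $\P^1$. There is no condition on the Picard number. A morphism to a projective surface $W$ is a \emph{standard conic bundle outside codimension 2} if it is one over the complement $U\subset W$ of a finite set. Its \emph{discriminant curve} is the closure of the set of points of $U$ with singular fiber.
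\end{definition}

\begin{definition}
Let $d_0\leq d_1\leq d_2$ be integers of the same parity. A quadratic form $q=\sum_{i,j=0}^2q_{ij}y_iy_j$, with $q_{ij}=q_{ji}\in\K[x]$, has \emph{type} $(d_0,d_1,d_2)$ if $\deg q_{ij}\leq (d_i+d_j)/2$ for all $i,j$. Here $\deg 0=-\infty$. We write $\det q=\det(q_{ij})$.
\end{definition}

The next lemma is well known.

\begin{lem}\label{lem:matrix}
Let $\pi:S\to\P^1_\K$ be a standard conic bundle with $\delta$ singular fibers. Choose a coordinate $x$ such that the fibers over $0$ and $\infty$ are smooth. Then the generic fiber is defined by a form $q$ of type $(d_0,d_1,d_2)$, where $d_0+d_1+d_2=\delta$, and $\det q$ has exactly $\delta$ roots, all simple and nonzero.
\end{lem}
\begin{proof}
The sheaf $\E=\pi_*\O(-K_S)$ is locally free of rank 3, and $S$ embeds in $\P(\E)$ as a divisor whose fibers are conics \cite[Theorem 3.2]{Pr}; these assertions can be checked over $\overline{\K}$. Vector bundles on $\P^1$ split over any field \cite{HM}, so $\E=\bigoplus\O(a_i)$ with $a_0\leq a_1\leq a_2$. Hence, for some integer $m$, the equation of $S$ is $\sum q_{ij}y_iy_j=0$, with $q_{ij}$ a binary form of degree $a_i+a_j+m$. Put $d_i=2a_i+m$. The determinant is a binary form of degree $d_0+d_1+d_2$, which vanishes exactly at the points with singular fiber.

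It remains to see that its zeros are simple. Over the local ring of a zero in $\P^1_{\overline{\K}}$, with parameter $\tau$, diagonalize the equation as $\sum c_iy_i^2=0$. If $\tau^2\mid c_0c_1c_2$ then, after reordering, either $\tau^2\mid c_2$, or $\tau$ divides both $c_1$ and $c_2$. In the first case $S$ is singular at $\tau=y_0=y_1=0$. In the second it is singular where $\tau=y_0=(c_1/\tau)y_1^2+(c_2/\tau)y_2^2=0$. Both contradict the smoothness of $S$.
\end{proof}

\section{From conic bundles to quartic equations}\label{sec:red}
This is the only step in which the number 7 plays a role.

\begin{pro}\label{pro:red}
Let $S\to\P^1_\K$ be a standard conic bundle with $\delta\leq 7$ singular fibers. Then either $S$ is rational over $\K$, or it is birational over $\K$ to a surface
\begin{equation}\label{eq:quartic}
z^2=A(x)u^2+2B(x)u+C(x),
\end{equation}
where $A,B,C\in\K[x]$ have degree at most $4$ and $AC-B^2$ has a simple root.
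\end{pro}
\begin{proof}
If the generic fiber has a $\K(x)$-point then $S$ is rational. Assume it has none, so that every form defining it has nonzero diagonal coefficients. Take $q$ as in Lemma~\ref{lem:matrix}. Then $d_0\geq 0$. Also $\delta>0$, for otherwise $q$ has coefficients in $\K$ and has a nontrivial zero by Tsen's theorem.

Suppose first that $d_0+d_2\leq 4$. Set $(y_0,y_1,y_2)=(y,u,1)$ and $z=q_{00}y+q_{01}u+q_{02}$. The equation $q_{00}\,q=0$ becomes \eqref{eq:quartic}, with
$$A=q_{01}^2-q_{00}q_{11},\qquad B=q_{01}q_{02}-q_{00}q_{12},\qquad C=q_{02}^2-q_{00}q_{22}.$$
These have degree at most $d_0+d_2\leq 4$, and
$$AC-B^2=q_{00}\det q.$$
Since $\deg q_{00}\leq\delta/3<\delta$, one of the $\delta$ simple roots of $\det q$ is not a root of $q_{00}$. It is a simple root of $AC-B^2$.

Suppose now that $d_0+d_2>4$. Being even and at most 7, this number equals 6. Then $d_1\leq 1$, so the type is $(0,0,6)$ or $(1,1,5)$. We return to the first case by one elementary transformation. The type is preserved, and $\det q$ is preserved up to a nonzero constant, by constant linear changes of $(y_0,y_1)$ and by the substitutions $y_i\mapsto y_i+\ell(x)y_2$ with $i\in\{0,1\}$ and $\deg\ell\leq 1$. The smooth conic over $x=0$ is isomorphic to $\P^1_\K$, so it has a $\K$-point with $y_2\neq0$. Use these changes to move the point to $[0,0,1]$ and its tangent line to $y_1=0$. Then
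$$q_{22}(0)=q_{02}(0)=0,\qquad q_{12}(0)\neq 0.$$
The substitution $y_1\mapsto y_1+cxy_2$ adds $cxq_{01}$ to $q_{02}$ and $2cxq_{12}+c^2x^2q_{11}$ to $q_{22}$. For a suitable $c\in\K$ we therefore get $x\mid q_{02}$ and $x^2\mid q_{22}$. The form $q(y_0,xy_1,y_2/x)$ then has the polynomial matrix
$$\begin{pmatrix}
q_{00}&xq_{01}&q_{02}/x\\
xq_{01}&x^2q_{11}&q_{12}\\
q_{02}/x&q_{12}&q_{22}/x^2
\end{pmatrix}.$$
It defines an isomorphic conic over $\K(x)$ and has the same determinant. Its type is $(d_0,d_1+2,d_2-2)$, that is, $(0,2,4)$ or $(1,3,3)$. So the first case applies.
\end{proof}

\section{From quartic equations to unirationality}\label{sec:fermat}

\begin{pro}\label{pro:fermat}
Let $A,B,C\in\K[x]$ have degree at most $4$, and assume that $AC-B^2$ has a simple root. Then the function field of the surface \eqref{eq:quartic} embeds over $\K$ in a rational function field $\K(s,w)$.
\end{pro}
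\begin{proof}
The polynomial $AC-B^2$ is not a constant times a square. Hence $A\neq 0$, and $B/A$, $C/A$ are not both constant. After translating $x$ by a general element of $\K$, we may assume that $A$ and $AC-B^2$ do not vanish at $0$, and that $B/A$ or $C/A$ has nonzero derivative at $0$. Write the right hand side of \eqref{eq:quartic} as
$$F(x,u)=f_0+f_1x+f_2x^2+f_3x^3+f_4x^4,\qquad f_i\in\K[u],\quad \deg f_i\leq 2.$$
Our choice of origin says that $f_0$ has two distinct roots and that $f_1$ is not a constant multiple of $f_0$. So there is a simple root $u_0\in\overline{\K}$ of $f_0$ with $f_1(u_0)\neq 0$.

Let $L=\K(u,\alpha)$ be the function field of the smooth conic $\alpha^2=f_0(u)$. By Tsen's theorem $L=\K(s)$. Following Fermat, put
$$\beta=\frac{f_1}{2\alpha},\qquad \gamma=\frac{f_2-\beta^2}{2\alpha},$$
so that
\begin{equation}\label{eq:fermat}
F(x,u)-(\alpha+\beta x+\gamma x^2)^2=x^3\bigl((f_3-2\beta\gamma)-(\gamma^2-f_4)x\bigr).
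\end{equation}
Let $v$ be the order of vanishing at the geometric point $(u,\alpha)=(u_0,0)$ of the conic. We have $v(\alpha)=1$, $v(f_1)=0$ and $v(f_i)\geq 0$ for all $i$. Therefore
$$v(\beta)=-1,\qquad v(\gamma)=-3,\qquad v(f_3-2\beta\gamma)=-4,\qquad v(\gamma^2-f_4)=-6.$$
It follows that
$$\xi:=\frac{f_3-2\beta\gamma}{\gamma^2-f_4}\in L$$
is well defined and has $v(\xi)=2$. In particular $\xi$ is transcendental over $\K$, and $x\mapsto\xi$ defines an embedding $\K(x)\hookrightarrow L$.

We conclude with the argument of Enriques. Equation \eqref{eq:quartic} defines a smooth conic $Q$ over $\K(x)$, whose function field is that of the surface. By \eqref{eq:fermat} its base change $Q_L$ has the $L$-point $(u,\ \alpha+\beta\xi+\gamma\xi^2)$. Hence the function field of $Q_L$, which contains that of $Q$, is $L(w)=\K(s,w)$.
\end{proof}

\begin{remark}
On a smooth genus one curve $u=\mathrm{const}$, the parabola $z=\alpha+\beta x+\gamma x^2$ has triple contact at $p=(0,\alpha)$, and $\xi$ is the $x$-coordinate of the remaining intersection. When $f_4=0$ this is the point $-3p$, whereas \cite{KM} works with $2p$. Tripling avoids the case distinctions, but gives a larger degree. Our multisection has degree at most 16 over the $x$-line, while \cite[Theorem 7]{KM} provides one of degree 8.
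\end{remark}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f:W\to\P^1$ be the morphism given by $\Lambda$, and identify $k(\P^1)$ with $\K$. Let $U\subset W$ be as in Definition~\ref{def:cb}. Since $W\setminus U$ is finite, the generic fiber $W_\eta$ of $f$ lies in $U$. By generic smoothness it is a smooth projective curve of genus zero over $\K$. It is thus a smooth conic, and $W_\eta\cong\P^1_\K$ by Tsen's theorem.

Let $S$ be the generic fiber of $f\circ\pi$. It lies in $\pi^{-1}(U)$, so it is smooth over $\K$ and $S\to W_\eta$ is a standard conic bundle. Its singular fibers lie over $\Delta\cap W_\eta$, hence there are at most $\Lambda\cdot\Delta\leq 7$ of them. Propositions~\ref{pro:red} and~\ref{pro:fermat} now give
$$k(T)=\K(S)\hookrightarrow\K(s,w)=k(t,s,w).$$
Therefore $T$ is unirational.
\end{proof}

\end{document}
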